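\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\mypar}[1]{{\bf #1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hb}{\overline{h}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{Compressed Sensing with Prior Information:\\ Sharp Thresholds for Sub-Gaussian Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many random measurements $\ell_1$-$\ell_1$ minimization needs to recover a signal in $\R^n$ when a similar signal is known. Mota, Deligiannis, and Rodrigues gave upper bounds for Gaussian matrices. We show that, for every value of the tradeoff parameter and every matrix with independent, standardized, sub-Gaussian entries, recovery has a phase transition at the same explicit number $\Delta$, which is no larger than any of their bounds. Recovery succeeds with $(1+\eps)\Delta+O(\log n)$ measurements and fails with $(1-\eps)\Delta-O(\log^5 n)$. Earlier results for such matrices lose an unspecified constant factor or require $\Delta$ to be proportional to $n$. We also find the best tradeoff parameter. The main step is a sub-Gaussian version of Gordon's escape theorem and of its converse, with the sharp constant, for cones of sublinear dimension. It gives the threshold of every convex regularizer, including Basis Pursuit and $\ell_1$-$\ell_2$ minimization.
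\end{abstract}

\section{Introduction}

A sparse signal can be recovered from few linear measurements, and from fewer still if one already holds an approximation of it, such as the preceding frame of a video. This paper quantifies the saving exactly, for a class of measurements that includes random signs.

\mypar{Compressed Sensing (CS)}
Suppose $x^\star\in\R^n$ has $s$ nonzero entries and we observe $y=Ax^\star$, where $A\in\R^{m\times n}$. Basis Pursuit (BP) returns the solution of $Ax=y$ with the least $\ell_1$-norm. If $A$ is Gaussian, about $2s\log(n/s)$ measurements are enough for it to return $x^\star$~\cite{DT09,CRPW}.

\mypar{CS with prior information}
Given also a vector $w$ that resembles $x^\star$, and a parameter $\beta>0$, Mota, Deligiannis, and Rodrigues~\cite{MDR} study
\begin{equation}\label{Eq:Prob}
\underset{x}{\text{minimize}}\ \ f(x)\qquad\text{subject to}\ \ Ax=y
\end{equation}
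with $f=f_1:=\|\cdot\|_1+\beta\|\cdot-w\|_1$ (\emph{$\ell_1$-$\ell_1$ minimization}) or $f=f_2:=\|\cdot\|_1+\frac\beta2\|\cdot-w\|_2^2$ (\emph{$\ell_1$-$\ell_2$ minimization}). Let
\[
\hb:=\big|\{i: x_i^\star(x_i^\star-w_i)>0\}\big|,\qquad
\xi:=\big|\{i: w_i\neq x_i^\star=0\}\big|-\big|\{i: w_i=x_i^\star\neq0\}\big| .
\]
For $\beta=1$, their main theorem bounds the number of Gaussian measurements needed by $\ell_1$-$\ell_1$ minimization by
\begin{equation}\label{Eq:MDR}
2\hb\log\Big(\frac{n}{s+\xi/2}\Big)+\frac75\Big(s+\frac\xi2\Big)+1 .
\end{equation}
For $\beta\ne1$ it gives four further bounds, each under a side condition. This leaves three questions:
\begin{itemize}
\item \emph{What is the true number of measurements, for each $\beta$?}
\item \emph{Is it the same when $A$ is not Gaussian?}
\item \emph{Which $\beta$ makes it smallest?}
\end{itemize}
The second question is the hard one. The universality theorem of Oymak and Tropp~\cite{OT} locates the transition only to within $o(n)$ measurements. It is therefore silent when the transition itself occurs at $o(n)$, which is the situation that sparsity and prior information are meant to produce.

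\subsection{Overview of Our Approach and Main Results}

We compare $A$ with a Gaussian matrix by interpolation. The error of such a comparison normally grows with the ambient dimension $n$. After a suitable smoothing, we bound it by the Laplacian of a convex function, and this Laplacian is controlled by a Gaussian width. The dimension then enters only through $\log n$.

\mypar{Overview of results}
\begin{itemize}
\item Theorem~\ref{Thm:Escape} shows that the nullspace of a sub-Gaussian matrix stops meeting a convex cone when $m$ passes the squared width of the cone, provided that this width exceeds a power of $\log n$.
\item Theorem~\ref{Thm:L1L1} gives the threshold $\Delta_\beta$ of $\ell_1$-$\ell_1$ minimization, with a matching converse and with stability to noise. It makes no assumption on $x^\star$, $w$, or $\beta$. Theorem~\ref{Thm:General} treats $\ell_1$-$\ell_2$ minimization and all other convex objectives.
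\item Theorem~\ref{Thm:Beta} gives the best $\beta$. The value $\beta=1$ recommended in~\cite{MDR} is optimal exactly when $\xi=0$, and can otherwise cost an unbounded factor.
\end{itemize}

\mypar{A representative result}
The number $\Delta_\beta$ is defined in~\eqref{Eq:DeltaBeta} by a scalar convex minimization. With $\Psi(u):=\E(g-u)_+^2$ for $g\sim\mathcal N(0,1)$, its value at $\beta=1$ is
\begin{equation}\label{Eq:DeltaOne}
\Delta_1=s+\frac\xi2+\inf_{u\ge0}\Big\{\hb u^2+(2n-2s-\xi)\Psi(u)\Big\}.
\end{equation}

\begin{Theorem}[$\ell_1$-$\ell_1$ minimization: simplified]\label{Thm:Simple}
Fix $0<\eps<1$, and let the entries of $A$ be independent copies of a fixed sub-Gaussian variable with mean zero and variance one. Let $n\to\infty$, with $x^\star$, $w$, $\beta$, and $m$ depending arbitrarily on $n$. The probability that $x^\star$ is the unique solution of $\ell_1$-$\ell_1$ minimization
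\begin{enumerate}
\item tends to one if $m\ge(1+\eps)\Delta_\beta$ and $\Delta_\beta/\log n\to\infty$;
\item tends to zero if $m\le(1-\eps)\Delta_\beta$ and $\Delta_\beta/\log^5n\to\infty$.
\end{enumerate}
\end{Theorem}

The growth condition in part 1) cannot be weakened (Section~\ref{Sec:Examples}). We do not claim that the exponent $5$ in part 2) is the best possible.

\mypar{A numerical example}
The introductory example of~\cite{MDR} has $n=1000$, $s=70$, $\hb=11$, and $\xi=-42$. There \eqref{Eq:MDR} gives $136$, while $\Delta_1\approx103$. The best parameter is $\beta^\star\approx1.7$, with $\Delta_{\beta^\star}\approx95$.

\subsection{Outline}

Section~\ref{Sec:Related} reviews earlier work. Section~\ref{Sec:Geometry} collects the tools and states our geometric results, and Section~\ref{Sec:Main} states the recovery theorems. Section~\ref{Sec:Examples} contains examples. The theorems are proved in Section~\ref{Sec:Proofs}, and three lemmas in the appendices.

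\section{Related Work}\label{Sec:Related}

For Gaussian matrices, Gordon's theorem~\cite{Gordon88} turns a bound on the width of the tangent cone into a recovery guarantee~\cite{RV08,Stojnic09,CRPW}. Such guarantees are sharp~\cite{ALMT,Stojnic13}. The width is usually estimated by the distance from a Gaussian vector to a fixed multiple of the subdifferential, and this is the route taken in~\cite{MDR}. The accuracy of that estimate was studied for norms in~\cite{ALMT}, and by Foygel and Mackey~\cite{FM} under a weak decomposability condition that $f_1$ need not satisfy. Hu \emph{et al.}~\cite{Hu} evaluated the estimate for a joint-sparse generalization of $\ell_1$-$\ell_1$ minimization. Their formula contains $\Delta_\beta$, in a different form, as a special case. Their error term, $2(1+\beta)\sqrt{n/s}/(1-\beta)$, is meaningful only for $\beta<1$ and exceeds $\Delta_\beta$ for very sparse signals. Lemma~\ref{Lem:Recipe} below gives an absolute error bound for all convex functions.

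For sub-Gaussian matrices, a constant multiple of the squared width is a sufficient number of measurements; see~\cite{LMPV} and its references. Zhang, Cui, and Liu~\cite{ZCL} give guarantees of this kind for recovery with prior information, including $f_1$ and $f_2$. The constant depends on the distribution, so these results do not locate the transition. For BP with random signs, Ayaz and Rauhut~\cite{AR} obtain the explicit leading term $2s\log n$. This exceeds $2s\log(n/s)$ by a constant factor when $s$ is a power of $n$.

Universality of the transition was observed by Donoho and Tanner~\cite{DTobs}. In the proportional regime it was proved for BP by Bayati, Lelarge, and Montanari~\cite{BLM} and for general convex cones by Oymak and Tropp~\cite{OT}, whose paper is the closest to ours. Their theorem allows symmetric entries with only five moments. We need sub-Gaussian tails, but not symmetry, and we replace their additive error $o(n)$ by a relative error. To our knowledge, the resulting threshold in the sublinear regime is new even for BP with random signs.

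Several ingredients of our proof are borrowed. Treating the large coordinates of a vector separately and exchanging only the other columns of $A$ comes from~\cite{OT}. Smoothed maxima are standard in Lindeberg's method~\cite{Chatterjee}, and interpolation with stable bounds on third derivatives is used in~\cite{CCK}. Bounds on the Laplacian of a Gaussian smoothing by an expected maximum appear in online learning~\cite{ALST}. The division of the sphere into nearly sparse and spread vectors is from the study of least singular values~\cite{RVlo}. What we add is Lemma~\ref{Lem:Compare}, a comparison theorem whose error is measured by the width and not by $n$.

\section{The Geometry of Convex Recovery}\label{Sec:Geometry}

Throughout, $n\ge2$ and $L:=1+\log n$. We write $\|\cdot\|$ for the Euclidean or operator norm, $B^n$ for the unit ball, and $\mathbb S^{n-1}$ for the unit sphere. The symbols $g,g'$ and $G$ denote independent standard Gaussian vectors and matrices. A nonempty compact set $S$ has support function $H_S(v):=\max_{x\in S}v^\top x$ and \emph{Gaussian width} $\omega(S):=\E H_S(g)$.

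\begin{Definition}[Sub-Gaussian matrices]
A random matrix or vector is \emph{$K$-sub-Gaussian} if its entries are independent and each entry $Y$ satisfies $\E Y=0$, $\E Y^2=1$, and $\E e^{tY}\le e^{K^2t^2/2}$ for all $t\in\R$.
\end{Definition}

The entries need not be identically distributed. If $A$ is $K$-sub-Gaussian, so are $Ax$ and $A^\top\lambda$ for unit vectors $x$ and $\lambda$. The letters $c$ and $C$ denote positive constants that depend only on $K$. Those without a subscript may change from line to line.

\subsection{Known Results and Tools}

\mypar{Gaussian width}
We use the following standard facts; see, e.g., \cite{Vershynin}.
\begin{itemize}
\item \emph{Concentration.} If $F$ is $1$-Lipschitz, then $\E e^{t(F(g)-\E F(g))}\le e^{t^2/2}$ and $\operatorname{Var}F(g)\le1$. Hence a union of $N$ compact subsets of $B^n$ has width at most $\sqrt{2\log N}$ plus the largest of their widths.
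\item \emph{Nets.} A subset of $RB^d$, with $R\ge\eps$, contains an $\eps$-net of at most $(3R/\eps)^d$ points. By Sudakov's inequality, a compact set $S$ contains an $\eps$-net of at most $\exp(C\omega(S)^2/\eps^2)$ points.
\item \emph{Contraction.} If $Y$ has independent symmetric entries, then $\E H_S((a_jY_j)_j)\le\|a\|_\infty\E H_S(Y)$ for every fixed $a$. In particular, coordinate projections do not increase the width.
\end{itemize}

\begin{Proposition}[Gordon~\cite{Gordon85,Gordon88}]\label{Prop:Gordon}
Let $x_p\in B^n$, $z_q\in B^m$, and $b_{pq}\in\R$ depend continuously on indices $p,q$ in compact sets. Then
\[
\E\min_p\max_q\big[z_q^\top Gx_p+b_{pq}\big]\ \ge\
\E\min_p\max_q\big[\|x_p\|\,z_q^\top g'+\|z_q\|\,x_p^\top g+b_{pq}\big]-1 .
\]
\end{Proposition}
Gordon's inequality is usually written with an extra term $\gamma\|x_p\|\|z_q\|$, $\gamma\sim\mathcal N(0,1)$, on the left. Removing that term costs at most $\E|\gamma|\le1$.

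\mypar{Sub-Gaussian estimates}
\begin{Proposition}[Liaw, Mehrabian, Plan, and Vershynin~\cite{LMPV}]\label{Prop:Dev}
Let $A\in\R^{m\times n}$ be $K$-sub-Gaussian, $S\subset B^n$ compact, and $t\ge0$. With probability at least $1-e^{-t^2}$, $\max_{x\in S}\|Ax\|\le\sqrt m+C(\omega(S)+t)$. In particular, $\|A\|\le\sqrt m+C(\sqrt n+t)$ with that probability.
\end{Proposition}

\begin{Proposition}[see Huang and Tikhomirov~\cite{HT}]\label{Prop:Convex}
Let $Y\in\R^n$ be $K$-sub-Gaussian and let $F$ be convex and $1$-Lipschitz. Then $\Prob\{|F(Y)-\operatorname{Med}F(Y)|\ge t\}\le2e^{-ct^2/L}$ for $t>0$. In particular, the mean and the median of $F(Y)$ differ by at most $C\sqrt L$.
\end{Proposition}

\subsection{Cones under Sub-Gaussian Measurements}

The next theorem is the core of the paper. Its point is that $\sqrt m$ and $\omega$ are compared with constant one, however small they are relative to $\sqrt n$.

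\begin{Theorem}[Escape theorem and converse]\label{Thm:Escape}
Let $A\in\R^{m\times n}$ be $K$-sub-Gaussian and let $0<\eps<1$.
\begin{enumerate}
\item Let $\Omega\subset\mathbb S^{n-1}$ be nonempty and compact, and put $\omega:=\omega(\Omega\cup\{0\})$. If $m\ge C\eps^{-14}L$, then, with probability at least $1-Ce^{-c\eps^2m}$,
\[
\min_{x\in\Omega}\|Ax\|\ge(1-\eps)\sqrt m-\omega .
\]
\item Let $\cC\subset\R^n$ be a closed convex cone, and put $\omega:=\omega(\cC\cap B^n)$. If $\omega^2\ge C\eps^{-14}L^5$ and $\sqrt m\le(1-\eps)\omega$, then $A\cC=\R^m$ with probability at least $1-Ce^{-c\eps^2\omega^2/L^2}$.
\end{enumerate}
\end{Theorem}

\mypar{From subdifferentials to widths}
For a convex function $f:\R^n\to\R$, define
\begin{equation}\label{Eq:DeltaF}
\cC_f:=\{d: f'(x^\star;d)\le0\},\qquad
\Delta(f):=\inf_{t\ge0}\E\dist\big(g,t\,\partial f(x^\star)\big)^2 .
\end{equation}
The directional derivative $f'(x^\star;\cdot)$ is the support function of $\partial f(x^\star)$. Thus $\cC_f$ is a closed convex cone, and its polar is the closure of $\bigcup_{t\ge0}t\,\partial f(x^\star)$. It contains $x-x^\star$ whenever $f(x)\le f(x^\star)$.

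\begin{Lemma}\label{Lem:Recipe}
For every convex $f:\R^n\to\R$ and every $x^\star$,
\[
\sqrt{\Delta(f)}-3\le\omega(\cC_f\cap B^n)\le\sqrt{\Delta(f)} .
\]
\end{Lemma}
The upper bound is standard. The lower bound extends~\cite[Prop.~1]{FM} beyond weakly decomposable norms. The proof is in Appendix~\ref{App:Recipe}.

\section{Main Results}\label{Sec:Main}

\subsection{Definitions and Preliminary Results}

\begin{Definition}[Types of components]
As in~\cite{MDR}, component $i$ is \emph{bad} if $x_i^\star(x_i^\star-w_i)>0$ and \emph{good} if $x_i^\star(x_i^\star-w_i)<0$. There are $\hb$ bad and $h$ good components. Let $a$, $b$, and $z$ count the components with $w_i=x_i^\star\ne0$, with $w_i\ne x_i^\star=0$, and with $w_i=x_i^\star=0$, respectively. Then $\xi=b-a$. We put
\[
h_0:=h+\min\{a,b\},\qquad M:=a+b+2z=2n-2s-\xi .
\]
\end{Definition}

Let $\varphi$ be the standard normal density and $Q(u):=\int_u^\infty\varphi$. Put $\chi(u):=\E(g-u)_+=\varphi(u)-uQ(u)$. Then
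\begin{equation}\label{Eq:Psi}
\Psi(u)=Q(u)-u\chi(u),\qquad \Psi'=-2\chi,\qquad \Psi(u)+\Psi(-u)=1+u^2 .
\end{equation}

\begin{Definition}[Threshold]
For $\beta>0$, let
\begin{align}
\Theta(u,v)&:=\hb(1+u^2)+M\Psi(u)+h_0(1+v^2)+|\xi|\,\Psi(\sign(\xi)\,v),\notag\\
\Delta_\beta&:=\inf_{t\ge0}\Theta\big(t(1+\beta),\,t(1-\beta)\big).\label{Eq:DeltaBeta}
\end{align}
\end{Definition}

\begin{Lemma}\label{Lem:Formula}
We have $\Delta(f_1)=\Delta_\beta$. Moreover, for $p>0$ and $N\ge0$,
\begin{equation}\label{Eq:Closed}
\min_{u\ge0}\{pu^2+N\Psi(u)\}\le2p\log(1+N/p).
\end{equation}
\end{Lemma}
\begin{proof}
Put $u=t(1+\beta)$ and $v=t(1-\beta)$. The set $t\,\partial f_1(x^\star)$ is a product of intervals. Up to sign, they are $\{u\}$, $\{v\}$, $[v,u]$, $[-u,v]$, and $[-u,u]$, with multiplicities $\hb$, $h$, $a$, $b$, and $z$. The mean squared distance from a standard normal variable to $[l,r]$ is $\Psi(r)+\Psi(-l)$. Summing over the components gives
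\[
\hb(1+u^2)+M\Psi(u)+h(1+v^2)+a\Psi(-v)+b\Psi(v),
\]
which equals $\Theta(u,v)$ by~\eqref{Eq:Psi}.

For $u\ge0$ we have $\Psi(u)=\int_0^\infty x^2\varphi(u+x)\,dx\le\frac12e^{-u^2/2}$. If $N\ge4p$, the choice $u^2=2\log(N/(4p))$ bounds the minimum in~\eqref{Eq:Closed} by $2p\log(eN/(4p))$. If $N<4p$, the choice $u=0$ gives $N/2\le2p\log(1+N/p)$.
\end{proof}

\subsection{$\ell_1$-$\ell_1$ Minimization}

We say that \eqref{Eq:Prob} \emph{succeeds} if $x^\star$ is its unique solution when $y=Ax^\star$. Otherwise it \emph{fails}.

\begin{Theorem}[$\ell_1$-$\ell_1$ minimization]\label{Thm:L1L1}
Let $x^\star,w\in\R^n$ and $\beta>0$ be arbitrary, let $f=f_1$, and write $\Delta=\Delta_\beta$. Let $A\in\R^{m\times n}$ be $K$-sub-Gaussian and let $0<\eps<1$.
\begin{enumerate}
\item If
\[
m\ge(1+\eps)\Delta+C\eps^{-14}L,
\]
then \eqref{Eq:Prob} succeeds with probability at least $1-Ce^{-c\eps^2m}$. On the same event, whenever $\|y-Ax^\star\|\le\sigma$, every minimizer $\hat x$ of $f$ subject to $\|Ax-y\|\le\sigma$ satisfies $\|\hat x-x^\star\|\le16\sigma/(\eps\sqrt m)$.
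\item If
\[
m\le(1-\eps)\Delta-C\eps^{-14}L^5,
\]
then \eqref{Eq:Prob} fails with probability at least $1-Ce^{-c\eps^2\Delta/L^2}$.
\item Let $A$ be Gaussian and $\tau\ge0$. With probability at least $1-e^{-\tau^2/2}$, \eqref{Eq:Prob} succeeds if $\sqrt m>\sqrt\Delta+4+\tau$, and fails if $\sqrt m<\sqrt\Delta-4-\tau$.
\end{enumerate}
\end{Theorem}

Theorem~\ref{Thm:Simple} follows by applying parts 1) and 2) with $\eps/2$. Each of the five bounds in~\cite[Thm.~3]{MDR} is obtained by estimating the expectation in~\eqref{Eq:DeltaF} from above at one value of $t$, so each is at least $\Delta_\beta$. For $\hb>0$, \eqref{Eq:DeltaOne} and~\eqref{Eq:Closed} give
\begin{equation}\label{Eq:OneBounds}
s+\frac\xi2\le\Delta_1\le s+\frac\xi2+2\hb\log\Big(1+\frac M{\hb}\Big).
\end{equation}
Thus \eqref{Eq:MDR} overestimates the threshold by a factor tending to $7/5$ when $\hb\log n=o(s+\xi/2)$.

Taking $w=0$ gives BP, for which \eqref{Eq:OneBounds} yields $\Delta_1\le s+2s\log(2n/s)$. Hence $(2+o(1))s\log(n/s)$ sub-Gaussian measurements suffice for BP whenever $s\to\infty$ and $s=o(n)$.

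Since $\Theta$ is a function of $u$ plus a function of $v$, the best $\beta$ comes from two scalar equations.

\begin{Theorem}[The best tradeoff parameter]\label{Thm:Beta}
Assume $\hb>0$ and $M>0$.
\begin{enumerate}
\item Suppose $|\xi|\hb<Mh_0$. Let $u^\star,v^\star\ge0$ solve $\hb u^\star=M\chi(u^\star)$ and $h_0v^\star=|\xi|\chi(v^\star)$. Then $\Delta_\beta$ has the unique minimizer
\[
\beta^\star=\frac{u^\star-\sign(\xi)v^\star}{u^\star+\sign(\xi)v^\star},
\]
and
\begin{align}
\Delta_{\beta^\star}&=\hb+h_0+MQ(u^\star)+|\xi|Q(v^\star)\notag\\
&\le\hb+h_0+2\hb\log\Big(1+\frac M{\hb}\Big)+2h_0\log\Big(1+\frac{|\xi|}{h_0}\Big).\label{Eq:Best}
\end{align}
\item Suppose $\xi\ne0$ and $|\xi|\hb\ge Mh_0$. Then $\inf_\beta\Delta_\beta$ is not attained. It is approached as $\beta\to0$ if $\xi>0$, and as $\beta\to\infty$ if $\xi<0$.
\item In the remaining case, $\xi=h_0=0$, the threshold does not depend on $\beta$.
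\end{enumerate}
In particular, $\beta=1$ is optimal if and only if $\xi=0$.
\end{Theorem}

The parameter $\beta^\star$ depends on the numbers of components of each type, which have to be estimated in practice. It does not depend on any magnitudes.

\subsection{$\ell_1$-$\ell_2$ Minimization}

\begin{Theorem}[$\ell_1$-$\ell_2$ minimization and other objectives]\label{Thm:General}
Theorem~\ref{Thm:L1L1} holds, with $\Delta=\Delta(f)$, for every convex $f:\R^n\to\R$ such that $0\notin\partial f(x^\star)$. In the failure statements, $x^\star$ is not even a minimizer. For $f=f_2$,
\begin{equation}\label{Eq:L1L2}
\Delta(f_2)=s+\inf_{t\ge0}\bigg\{t^2\sum_{i:\,x_i^\star\ne0}\big(\sign(x_i^\star)+\beta(x_i^\star-w_i)\big)^2
+\sum_{i:\,x_i^\star=0}\Big[\Psi\big(t(1+\beta w_i)\big)+\Psi\big(t(1-\beta w_i)\big)\Big]\bigg\}.
\end{equation}
\end{Theorem}

\section{Examples}\label{Sec:Examples}

\mypar{The choice of $\beta$}
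The experiment in~\cite[Sec.~V]{MDR} has $n=500$, $\hb=11$, $h=6$, $a=33$, and $b=3$. The bound reported there for $\beta=1$ is $97$. Our formulas give $\Delta_1\approx79$, $\beta^\star\approx2.1$, and $\Delta_{\beta^\star}\approx73$. This is consistent with the empirical minima in that paper, which fell at the neighboring grid values $\beta=1$ and $\beta=2.5$.

The gap can be much larger. Take $h=0$, $\hb=b=\lfloor n^{1/4}\rfloor$, and $a=\lfloor n^{1/2}\rfloor$. Then $\Delta_1\ge a/2$ by~\eqref{Eq:OneBounds}, whereas $\Delta_{\beta^\star}=O(n^{1/4}\log n)$ by~\eqref{Eq:Best}. By Theorem~\ref{Thm:L1L1}, this is a gap in actual performance, for every sub-Gaussian ensemble.

\mypar{The term $\log n$ is necessary}
Let $x^\star=e_1$ and $w=0$, so that $\Delta_\beta\le1+2\log(2n)$. Fix any $R>0$ and let $m=\lfloor R\log n\rfloor$. Let the entries of $A$ be $0$ with probability $1-p$ and $\pm p^{-1/2}$ with probability $p/2$ each. Choose the constant $p$ so small that this law has entropy less than $1/(2R)$. By the law of large numbers, with probability tending to one the first column takes a value whose probability is at least $n^{-1/2}$. Then, with probability tending to one, some other column $j$ equals it. The vector $e_j$ is feasible and has the same cost as $e_1$, so recovery fails. Hence $L$ cannot be replaced by $o(\log n)$ in part 1) of Theorem~\ref{Thm:L1L1}.

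\mypar{The converse needs more than $\log n$}
Let $d=\lfloor\frac12\log_2\log n\rfloor$, and let $\cC$ be the polar of $\mathcal K:=\{v:\|v\|_\infty\le2\min_{j\le d}v_j\}$. A vector in $\mathcal K$ has either $\min_{j\le d}v_j\ge\frac12\sqrt{\log n}$ or $\|v\|_\infty\le\sqrt{\log n}$. With probability tending to one, $\max_{j\le d}|g_j|\le\frac14\sqrt{\log n}$ and at least $n^{1/3}$ entries of $g$ exceed $\sqrt{\log n}+1$. Therefore $\omega(\cC\cap B^n)^2=(\E\dist(g,\mathcal K))^2\ge c\log n\log\log n$ for large $n$. Yet among $m=\lceil\log n\rceil$ rows of random signs, with probability tending to one some row starts with $d$ ones. That row lies in $\mathcal K$, so $A\cC\ne\R^m$. Thus $L^5$ cannot be replaced by $L$ in part 2) of Theorem~\ref{Thm:Escape}. We leave the correct order open.

\section{Proof of Main Results}\label{Sec:Proofs}

\subsection{Auxiliary Results}

A function $\phi:\R^{n'}\to\R$ \emph{has slopes in $S$} if it is a supremum of affine functions whose gradients belong to $S$. The following lemma compares min-max problems in which the vectors on both sides of the matrix have small entries. It is proved in Appendix~\ref{App:Compare}.

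\begin{Lemma}[Comparison]\label{Lem:Compare}
Let $0<\eps\le1/2$, and let $D,\alpha,\eta>0$ satisfy
\begin{equation}\label{Eq:Flat}
\alpha\sqrt L\le\eps^4,\qquad\alpha\eta\sqrt D\le\eps^5 .
\end{equation}
Let $n'\le n$, and let $S\subset B^{n'}\cap[-\eta,\eta]^{n'}$ be compact with $\omega(S)\le\sqrt D$. For each pair $(p,q)$ in a product set with $N$ elements, let $\lambda_{pq}\in B^{m'}\cap[-\alpha,\alpha]^{m'}$ and let $\phi_{pq}$ have slopes in $S$. Fix $\varsigma\in\{-1,1\}$ and put
\[
V(X):=\min_p\max_q\ \varsigma\,\phi_{pq}(X^\top\lambda_{pq}).
\]
If $A\in\R^{m'\times n'}$ is $K$-sub-Gaussian, then, with probability at least $1-e^{-2\eps^2D}$,
\[
V(A)\ge\E V(G)-C\eps\sqrt D-\frac{2\eps^2\log N}{\sqrt D}.
\]
\end{Lemma}

When $\lambda$ is nearly sparse, $A^\top\lambda$ need not resemble a Gaussian vector. We then use a cruder estimate, proved in Appendix~\ref{App:Crude}.

\begin{Lemma}\label{Lem:Crude}
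There is a constant $0<c_2\le1$ such that the following holds. If $T\subset B^n$ is compact with $\omega:=\omega(T)\ge CL$, and $Y\in\R^n$ is $K$-sub-Gaussian, then
\[
\Prob\big\{H_T(Y)\le c_2\,\omega/\sqrt L\big\}\le2e^{-c\omega^2/L^2}.
\]
\end{Lemma}

Below, $J$ is always a set of columns and $I$ a set of rows. The corresponding submatrices are $A_J$, $A_I$, and $A_{IJ}$.

\subsection{Proof of Theorem~\ref{Thm:Escape}, Part 1)}

We may assume $\omega\le\sqrt m$. Let $\eps\le1/2$ and $m\ge C_1\eps^{-14}L$, with $C_1$ large. We prove the lower bound $\sqrt m-\omega-C\eps\sqrt m$. Dividing $\eps$ by a constant then gives the statement. Set
\[
D=m,\qquad\alpha=(\eps m)^{-1/2},\qquad\eta=\eps^{11/2},\qquad r=\min\{n,\lceil\eta^{-2}\rceil\}.
\]
Then \eqref{Eq:Flat} holds, and
\begin{equation}\label{Eq:Count}
r\log n\le\eps^2m,\qquad(r+1)\log(3/\eps)\le\eps^2m .
\end{equation}
Let $\Lambda:=B^m\cap[-\alpha,\alpha]^m$, and let $\Lambda_0\subset\Lambda$ be an $\eps$-net with at most $(3/\eps)^m$ points. The sets $\Omega_J:=\{x\in\Omega:\|x_{J^c}\|_\infty\le\eta\}$ with $|J|=r$ cover $\Omega$. Fix $J$ such that $\Omega_J$ is nonempty.

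\mypar{The columns in $J$}
Put $Z:=[A_J,\,g']\in\R^{m\times(r+1)}$ and $\zeta:=\min_{\|u\|=1}H_\Lambda(Zu)\ge0$. We claim that, with probability at least $1-2e^{-2\eps^2m}$ over $A_J$,
\begin{equation}\label{Eq:GoodJ}
\|A_J\|\le C\sqrt m,\qquad\E_{g'}\zeta\ge(1-C\eps)\sqrt m .
\end{equation}

Fix a unit vector $u$. Let $Y=Zu$, and let $\overline Y$ be $Y$ with its entries clipped to $[-\eps^{-1/2},\eps^{-1/2}]$. Then $\E\overline Y_i^2\ge1-\eps\E Y_i^4\ge1-C\eps$ and $\E\overline Y_i^4\le C$. Independent nonnegative variables $U_i$ satisfy
\[
\Prob\Big\{\sum_i(U_i-\E U_i)\le-t\Big\}\le\exp\Big(-\frac{t^2}{2\sum_i\E U_i^2}\Big),
\]
by Chernoff's bound and $e^{-x}\le1-x+x^2/2$ for $x\ge0$. Hence $\|\overline Y\|^2\ge(1-C\eps)m$, except with probability $e^{-4\eps^2m}$. The vector $\overline Y/\max\{\|\overline Y\|,\sqrt m\}$ lies in $\Lambda$, and $\overline Y^\top Y\ge\|\overline Y\|^2$. On this event, therefore, $H_\Lambda(Y)\ge(1-C\eps)\sqrt m$.

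By Proposition~\ref{Prop:Dev}, $\|Z\|\le C\sqrt m$ except with probability $e^{-m}$, and the same holds for $\|A_J\|$. Since $H_\Lambda$ is $1$-Lipschitz, a union bound over an $\eps$-net of vectors $u$, together with~\eqref{Eq:Count}, gives
\[
\Prob\{\zeta<(1-C\eps)\sqrt m\}\le2e^{-3\eps^2m}.
\]
By Markov's inequality, the conditional probability of this event given $A_J$ is at most $\eps$, except with probability $2\eps^{-1}e^{-3\eps^2m}\le e^{-2\eps^2m}$. As $\zeta\ge0$, the claim follows. From now on we condition on an $A_J$ that satisfies~\eqref{Eq:GoodJ}.

\mypar{Exchanging the other columns}
By Sudakov's inequality, $\Omega_J$ has a $\sqrt\eps$-net $\{x^{(p)}\}$ with at most $e^{Cm/\eps}$ points. Let $P_p$ be the convex hull of $\{x\in\Omega_J:\|x-x^{(p)}\|\le\sqrt\eps\}$, and let $P:=\bigcup_pP_p$. Every $x\in P_p$ satisfies $x^\top x^{(p)}\ge1-\eps/2$, so
\begin{equation}\label{Eq:Norms}
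1-\eps/2\le\|x\|\le1\qquad\text{for }x\in P .
\end{equation}
Define
\[
V(X):=\min_p\max_{\lambda\in\Lambda_0}\min_{x\in P_p}\lambda^\top(A_Jx_J+Xx_{J^c}).
\]
Then $V(A_{J^c})\le\min_{x\in\Omega_J}\|Ax\|$. The function $V$ has the form required by Lemma~\ref{Lem:Compare}, with $\varsigma=-1$ and $S=\{-x_{J^c}:x\in P\}$. Here $\omega(S)\le\omega\le\sqrt D$ and $\log N\le Cm/\eps$. Thus, except with probability $e^{-2\eps^2m}$,
\begin{equation}\label{Eq:Swap}
\min_{x\in\Omega_J}\|Ax\|\ge\E V(G)-C\eps\sqrt m .
\end{equation}
(If $J^c$ is empty, $V$ is a constant and \eqref{Eq:Swap} is immediate.)

\mypar{The Gaussian problem}
Replacing $\Lambda_0$ by $\Lambda$ changes $V(G)$ by at most $\eps\max_{x\in P}\|A_Jx_J+Gx_{J^c}\|$. This has expectation at most $C\eps\sqrt m$, by~\eqref{Eq:GoodJ} and Proposition~\ref{Prop:Dev}. The sets $\Lambda$ and $P_p$ are compact and convex, so the minimax theorem lets us exchange the two inner operations. We obtain
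\[
\E V(G)\ge\E\min_{x\in P}\max_{\lambda\in\Lambda}\lambda^\top(A_Jx_J+Gx_{J^c})-C\eps\sqrt m .
\]
By Proposition~\ref{Prop:Gordon}, the expectation on the right is at least
\begin{align*}
&\E\min_{x\in P}\max_{\lambda\in\Lambda}\Big[\lambda^\top\big(A_Jx_J+\|x_{J^c}\|g'\big)+\|\lambda\|\,g^\top x_{J^c}\Big]-1\\
&\qquad\ge(1-\eps/2)\,\E_{g'}\zeta-\E\max_{x\in P}(-g^\top x_{J^c})_+-1\ \ge\ \sqrt m-\omega-C\eps\sqrt m .
\end{align*}
The first inequality uses~\eqref{Eq:Norms} and the fact that $(x_J,\|x_{J^c}\|)$ has norm $\|x\|$. The second uses~\eqref{Eq:GoodJ} and contraction.

With~\eqref{Eq:Swap}, this proves the desired bound on $\Omega_J$, except with probability $3e^{-2\eps^2m}$. There are at most $n^r\le e^{\eps^2m}$ sets $J$, and a union bound completes the proof.\hfill\qed

\subsection{Proof of Theorem~\ref{Thm:Escape}, Part 2)}

Let $T:=\cC\cap B^n$. It suffices to show that
\begin{equation}\label{Eq:Goal}
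H_T(A^\top\lambda)>0\qquad\text{for all }\lambda\in\mathbb S^{m-1}.
\end{equation}
Indeed, the compact convex set $AT$ then contains the origin in its interior, and so $A\cC=\R^m$.

After dividing $\eps$ by a constant, we may assume that $\eps\le1/2$, $\sqrt m\le(1-C_0\eps)\omega$, and $\omega^2\ge C_1\eps^{-14}L^5$, where $C_0$ and $C_1$ are large. The other constants below do not depend on these two. Note that $m$ and $1/\eps$ are at most $\omega^2\le n$.

By Proposition~\ref{Prop:Dev}, there is $C_2\ge1$ such that, except with probability $e^{-\omega^2}$,
\begin{equation}\label{Eq:Lip}
\lambda\mapsto H_T(A^\top\lambda)\ \text{ is $C_2\omega$-Lipschitz.}
\end{equation}
Set
\[
D=\omega^2,\quad\rho=\frac{c_2}{4C_2\sqrt L},\quad\alpha=\frac{\eps^6}{\sqrt L},\quad\eta=\frac{\sqrt L}{\eps\omega},\quad
k=\min\{m,\lceil(\rho\alpha)^{-2}\rceil\},\quad r=\lceil\eta^{-2}\rceil .
\]
Then \eqref{Eq:Flat} holds, and
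\begin{equation}\label{Eq:Sizes}
r\le\frac{2\eps^2\omega^2}{L}<n,\qquad kL\le C\eps^{-12}L^3\le\frac{C}{C_1}\cdot\frac{\eps^2\omega^2}{L^2}.
\end{equation}
For a unit vector $\lambda$, let $I$ index its $k$ entries of largest magnitude. There are two cases.

\mypar{Case 1: $\|\lambda_{I^c}\|\le\rho$}
The $k$-sparse unit vectors have a $\rho$-net with at most $(3m/\rho)^k\le e^{CkL}$ points. By Lemma~\ref{Lem:Crude} and~\eqref{Eq:Sizes}, except with probability $2e^{-c\omega^2/L^2}$ every net point $\lambda'$ satisfies $H_T(A^\top\lambda')>c_2\omega/\sqrt L=4\rho C_2\omega$. Each $\lambda$ in this case is within $3\rho$ of the net. Hence \eqref{Eq:Lip} gives~\eqref{Eq:Goal} for all such $\lambda$.

\mypar{Case 2: $\|\lambda_{I^c}\|>\rho$}
Now $k<m$ and $\|\lambda_{I^c}\|_\infty\le k^{-1/2}\le\rho\alpha$. Write $\lambda/\|\lambda_{I^c}\|=(\nu,\mu)$, where $\nu\in\R^I$ and $\mu\in\R^{I^c}$ satisfy
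\begin{equation}\label{Eq:NuMu}
\|\nu\|\le1/\rho,\qquad\|\mu\|=1,\qquad\|\mu\|_\infty\le\alpha .
\end{equation}
For each $I$, take $\eps$-nets $\mathcal N_I$ and $\mathcal M_I$ inside the sets of such $\nu$ and such $\mu$. We have $|\mathcal M_I|\le(3/\eps)^m$. The number of pairs $(I,\nu)$ with $\nu\in\mathcal N_I$ is at most $(3m/(\eps\rho))^k\le e^{CkL}$.

\emph{Choice of columns.} The sets $T_J:=\{x\in T:\|x_{J^c}\|_\infty\le\eta\}$ with $|J|=r$ cover $T$, so one of them has width at least $\omega-\sqrt{2r\log n}$. Fix this $J$, and let $S:=\{x_{J^c}:x\in T_J\}$. Deleting $r$ coordinates lowers the width by at most $\sqrt r$. By~\eqref{Eq:Sizes},
\begin{equation}\label{Eq:WidthS}
(1-4\eps)\omega\le\omega(S)\le\omega .
\end{equation}
Let $x(g)$ be a measurable maximizer of $g^\top x_{J^c}$ over $T_J$, and put $\overline x:=\E x(g)\in B^n$. Neither $J$ nor $\overline x$ depends on $A$.

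\emph{Two events.} By Proposition~\ref{Prop:Dev}, except with probability $e^{-\eps^2\omega^2}$,
\begin{equation}\label{Eq:AJ}
\|A_J\|\le R:=\sqrt m+C\eps\omega .
\end{equation}
For fixed $(I,\nu)$, the variable $\nu^\top A_I\overline x$ is sub-Gaussian with variance proxy $K^2/\rho^2\le CL$. By a union bound and~\eqref{Eq:Sizes}, except with probability $e^{-c\eps^2\omega^2/L}$,
\begin{equation}\label{Eq:Linear}
\nu^\top A_I\overline x\ge-\eps\omega\qquad\text{for all $I$ and all }\nu\in\mathcal N_I .
\end{equation}

\emph{Comparison.} Fix $(I,\nu)$, and condition on all entries of $A$ outside the block $A_{I^cJ^c}$. Define
\[
V(X):=\min_{\mu\in\mathcal M_I}\max_{x\in T_J}\big[\mu^\top Xx_{J^c}+\mu^\top A_{I^cJ}x_J+\nu^\top A_Ix\big].
\]
Lemma~\ref{Lem:Compare} applies with $\varsigma=1$, a single value of $q$, and $\log N\le3D/\eps$. Except with probability $e^{-2\eps^2\omega^2}$,
\begin{equation}\label{Eq:SwapTwo}
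\min_{\mu\in\mathcal M_I}H_T\big(A^\top(\nu,\mu)\big)\ge V(A_{I^cJ^c})\ge\E_GV(G)-C\eps\omega .
\end{equation}
By~\eqref{Eq:Sizes}, this holds for all pairs $(I,\nu)$ at once, except with probability $e^{-\eps^2\omega^2}$.

\emph{The Gaussian problem.} Put $Z:=[A_{I^cJ},\,g']$. Proposition~\ref{Prop:Gordon}, applied to $G^\top$, gives
\begin{align*}
\E_GV(G)&\ge\E\min_{\mu\in\mathcal M_I}\max_{x\in T_J}\Big[g^\top x_{J^c}+\mu^\top\big(A_{I^cJ}x_J+\|x_{J^c}\|g'\big)+\nu^\top A_Ix\Big]-1\\
&\ge\omega(S)-\E_{g'}\|Z\|+\nu^\top A_I\overline x-1 ,
\end{align*}
where the second line follows by choosing $x=x(g)$. Splitting $Z^\top Z$ into its diagonal and off-diagonal blocks and using~\eqref{Eq:AJ}, we get $\|Z\|^2\le\max\{R^2,\|g'\|^2\}+\|A_{I^cJ}^\top g'\|$. Since $R^2\ge m$,
\[
\E_{g'}\|Z\|^2\le R^2+\sqrt{2m}+R\sqrt r\le(R+1+\sqrt r)^2 .
\]
Hence $\E_{g'}\|Z\|\le\sqrt m+C\eps\omega$. With~\eqref{Eq:WidthS} and~\eqref{Eq:Linear}, this yields $\E_GV(G)\ge\omega-\sqrt m-C\eps\omega$.

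\emph{Conclusion.} Insert this bound in~\eqref{Eq:SwapTwo}. By~\eqref{Eq:Lip}, passing from the nets to all pairs in~\eqref{Eq:NuMu} costs at most $2\eps C_2\omega$. Therefore, for all such pairs,
\[
H_T\big(A^\top(\nu,\mu)\big)\ge\omega-\sqrt m-C_3\eps\omega\ge(C_0-C_3)\eps\omega .
\]
Taking $C_0>C_3$ proves~\eqref{Eq:Goal} in Case 2. The excluded events have total probability at most $Ce^{-c\eps^2\omega^2/L^2}$.\hfill\qed

\subsection{Proof of Theorems~\ref{Thm:L1L1} and~\ref{Thm:General}}

By Lemma~\ref{Lem:Formula}, $\Delta=\Delta(f)$ in both theorems. Formula~\eqref{Eq:L1L2} follows as in that lemma: the $i$th factor of $\partial f_2(x^\star)$ is $\{\sign(x_i^\star)+\beta(x_i^\star-w_i)\}$ if $x_i^\star\ne0$, and $[-1,1]-\beta w_i$ otherwise. Write $\cC=\cC_f$, $T=\cC\cap B^n$, $\Omega=\cC\cap\mathbb S^{n-1}$, and $\omega=\omega(T)=\omega(\Omega\cup\{0\})$.

\mypar{Part 1)}
The claim is trivial if $\cC=\{0\}$. Otherwise, Lemma~\ref{Lem:Recipe} gives $\omega\le\sqrt{m/(1+\eps)}\le(1-\eps/4)\sqrt m$. By part 1) of Theorem~\ref{Thm:Escape}, applied with $\eps/8$, with the stated probability
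\[
\|Ad\|\ge\tfrac18\eps\sqrt m\,\|d\|\qquad\text{for all }d\in\cC .
\]
Since $x^\star$ is feasible, $d=\hat x-x^\star$ lies in $\cC$ and $\|Ad\|\le2\sigma$. This gives the error bound, and $\sigma=0$ gives success.

\mypar{Part 2)}
The hypothesis forces $\Delta\ge C\eps^{-14}L^5$. By Lemma~\ref{Lem:Recipe}, $\omega\ge(1-\eps/4)\sqrt\Delta$, and so $\sqrt m\le(1-\eps/2)\sqrt\Delta\le(1-\eps/4)\omega$. Part 2) of Theorem~\ref{Thm:Escape} gives $A\cC=\R^m$ with the stated probability. We show that this, together with $m<\omega^2$, implies failure.

Suppose $0\notin\partial f(x^\star)$, and choose $d_0$ with $f'(x^\star;d_0)<0$. There is $d_1\in\cC$ with $Ad_1=-Ad_0$. Then $d_0+d_1$ lies in the nullspace of $A$, and $f'(x^\star;d_0+d_1)<0$ by sublinearity. Hence $x^\star$ is not a minimizer.

It remains to treat $f=f_1$ with $0\in\partial f_1(x^\star)$. As $f_1$ is piecewise linear, each $d\in\cC$ satisfies $f_1(x^\star+td)\le f_1(x^\star)$ for small $t>0$. Success would therefore imply $\cC\cap\operatorname{null}(A)=\{0\}$. For each $d\in\cC$ there is $d_1\in\cC$ with $Ad_1=-Ad$, and we would have $d_1=-d$. So $\cC$ would be a subspace on which $A$ is injective. This gives $\omega^2\le\dim\cC\le m$, a contradiction.

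\mypar{Part 3)}
This is the usual Gaussian argument, combined with Lemma~\ref{Lem:Recipe}. Proposition~\ref{Prop:Gordon} gives
\begin{align*}
\E\min_{x\in\Omega}\|Gx\|&\ge\E\|g'\|-\omega-1\ge\sqrt m-\sqrt\Delta-2,\\
\E\min_{\|\lambda\|=1}H_T(G^\top\lambda)&\ge\omega-\sqrt m-1\ge\sqrt\Delta-\sqrt m-4,
\end{align*}
where the first line is needed only if $\cC\ne\{0\}$. Both minima are $1$-Lipschitz functions of $G$. Under the respective hypothesis, each is therefore positive with probability at least $1-e^{-\tau^2/2}$. Positivity of the first implies success. Positivity of the second is~\eqref{Eq:Goal}, which implies failure as in part 2).\hfill\qed

\subsection{Proof of Theorem~\ref{Thm:Beta}}

The map $(t,\beta)\mapsto(u,v)=(t(1+\beta),t(1-\beta))$ is a bijection from $(0,\infty)^2$ onto the open wedge $|v|<u$, and $\beta=(u-v)/(u+v)$. In case 3), $\Theta$ does not depend on $v$, and the claim follows.

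In the other cases, $\Theta$ is strictly convex, and it is coercive on the closed wedge because $\hb>0$. In particular, the infimum in~\eqref{Eq:DeltaBeta} is attained. If $h_0=0$, then $\Theta$ has no critical point. If $h_0>0$, then by~\eqref{Eq:Psi} its only critical point is $(u^\star,\sign(\xi)v^\star)$. The function $u/\chi(u)$ increases from $0$ to $\infty$ on $[0,\infty)$. Hence $u^\star$ and $v^\star$ are well defined, and $v^\star<u^\star$ exactly when $|\xi|/h_0<M/\hb$.

In case 1), the global minimizer of $\Theta$ thus lies in the open wedge, which gives $\beta^\star$. Its value follows from $\Psi(u)=Q(u)-u\chi(u)$, and the bound~\eqref{Eq:Best} from~\eqref{Eq:Closed}.

In case 2), the unique minimizer over the closed wedge lies on the boundary. It is not the origin, because $\partial_u\Theta(0,0)<0$. It lies on the ray $v=\sign(\xi)u$, because $\Psi$ is strictly decreasing. This ray corresponds to $\beta\to0$ if $\xi>0$ and to $\beta\to\infty$ if $\xi<0$. Continuity of $\Theta$ finishes the proof.\hfill\qed

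\appendices

\section{Proof of Lemma~\ref{Lem:Recipe}}\label{App:Recipe}

Let $\mathcal B:=\partial f(x^\star)$, a nonempty compact convex set. Put $d(t):=\dist(g,t\mathcal B)$ and $d_*:=\inf_{t\ge0}d(t)$. Then $d_*$ is the distance from $g$ to the polar of $\cC_f$, which equals $H_{\cC_f\cap B^n}(g)$. So $\omega:=\omega(\cC_f\cap B^n)=\E d_*\le\sqrt{\Delta(f)}$. Since $d_*$ is $1$-Lipschitz in $g$, also $(\E d_*^2)^{1/2}\le\omega+1$.

If $0\in\mathcal B$, the sets $t\mathcal B$ increase with $t$. Then $\Delta(f)=\E d_*^2$ by dominated convergence, and we are done. Otherwise, define
\[
d_-(t):=\min_{0\le t'\le t}d(t'),\qquad d_+(t):=\inf_{t'\ge t}d(t').
\]
The function $d$ is convex, because $\{(v,t):t\ge0,\ v\in t\mathcal B\}$ is convex. Hence the larger of $d_-(t)$ and $d_+(t)$ is $d(t)$. The smaller is $d_*$. Consequently,
\[
d(t)=d_*+|d_-(t)-d_+(t)| .
\]
Both $d_\pm(t)$ are Lipschitz in $t$, uniformly in $g$, so $\E[d_-(t)-d_+(t)]$ is continuous. It is nonnegative at $t=0$. It tends to $-\infty$, since $d_-(t)\le\|g\|$ and $d_+(t)\ge t\dist(0,\mathcal B)-\|g\|$. Thus it vanishes at some $t_0$.

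The variable $d_-(t_0)-d_+(t_0)$ is a centered $2$-Lipschitz function of $g$, so its second moment is at most $4$. By the triangle inequality in $L^2$,
\[
\sqrt{\Delta(f)}\le\big(\E d(t_0)^2\big)^{1/2}\le(\E d_*^2)^{1/2}+2\le\omega+3 .
\]
\hfill\qed

\section{Proof of Lemma~\ref{Lem:Compare}}\label{App:Compare}

Put $\theta:=\sqrt D/\eps^2$ and $\kappa:=\eps^3$.

\subsection{Smoothing the convex functions}

Let $\phi$ have slopes in $S$. Then $\phi$ is convex and $\phi(v+v')\le\phi(v)+H_S(v')$. Wherever $\phi$ is differentiable, it follows that $\nabla\phi^\top v'\le H_S(v')$ for all $v'$.

Let $\ell$ have independent entries with density $\frac12e^{-|x|}$, and define
\[
\psi_0(v):=\E\phi(v+\eps g),\qquad\psi(v):=\E\psi_0\big(v+\eps\ell/\sqrt{2L}\big).
\]
Both functions are smooth and convex, with bounded derivatives of every positive order. Also $\|\nabla\psi\|\le1$ and $\|\nabla\psi\|_\infty\le\eta$. We claim that
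\begin{equation}\label{Eq:Smooth}
0\le\psi-\phi\le2\eps\sqrt D,\qquad
\sum_j\partial_j^2\psi\le\frac{\sqrt D}{\eps},\qquad
|\partial_j^3\psi|\le\frac{\sqrt{2L}}{\eps}\,\partial_j^2\psi .
\end{equation}

For the first claim, $\psi\ge\phi$ is Jensen's inequality. The entries of $\ell$ can be written as $\sqrt{2E_j}\,g'_j$, with independent standard exponential variables $E_j$, and $\E\max_jE_j\le L$. By contraction, $\E H_S(\ell/\sqrt{2L})\le\omega(S)$. Hence $\psi-\phi\le2\eps\,\omega(S)$.

For the second, Gaussian integration by parts gives
\[
\sum_j\partial_j^2\psi_0(v)=\eps^{-1}\E\big[g^\top\nabla\phi(v+\eps g)\big]\le\eps^{-1}\omega(S),
\]
and $\psi$ is an average of translates of $\psi_0$.

For the third, $\partial_j^2\psi$ is the convolution of the nonnegative function $\partial_j^2\psi_0$ with the density of $\eps\ell/\sqrt{2L}$. A shift by $x$ in coordinate $j$ multiplies this density by a factor between $e^{-|x|\sqrt{2L}/\eps}$ and $e^{|x|\sqrt{2L}/\eps}$. The same is then true of $\partial_j^2\psi$, which proves the claim.

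\subsection{Smoothing the minimum and the maximum}

For a function of the matrix $X$, let primes denote derivatives with respect to one entry $X_{ij}$. Call a smooth function $F$ \emph{$b$-regular} if there are smooth functions $R_{ij}\ge0$ with $\sum_{ij}R_{ij}\le2\theta^2$ such that, for every $(i,j)$ and with $R=R_{ij}$,
\begin{equation}\label{Eq:Regular}
|F'|\le\kappa,\qquad(F')^2\le R,\qquad|F''|\le bR,\qquad|F'''|\le b\kappa R,\qquad|R'|\le b\kappa R .
\end{equation}
If $F$ is $b$-regular, so is $-F$.

Let $\psi_{pq}$ be the smoothing of $\phi_{pq}$, and put $F_{pq}(X):=\theta\psi_{pq}(X^\top\lambda_{pq})$. We check that $F=F_{pq}$ is $4$-regular. By~\eqref{Eq:Flat} and~\eqref{Eq:Smooth},
\[
|F'|\le\theta\alpha\eta\le\kappa,\qquad F''\ge0,\qquad|F'''|\le\frac{\alpha\sqrt{2L}}{\eps}F''\le2\kappa F'' .
\]
Take $R:=(F')^2+F''$. Then $|R'|\le2|F'|F''+|F'''|\le4\kappa R$, and
\[
\sum_{ij}R_{ij}=\|\lambda_{pq}\|^2\Big(\theta^2\|\nabla\psi_{pq}\|^2+\theta\sum_j\partial_j^2\psi_{pq}\Big)\le\theta^2+\frac{\theta\sqrt D}{\eps}\le2\theta^2 .
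\]
This is the step at which the width takes the place of the dimension.

Next, if finitely many functions $F_l$ are $b$-regular, then $F:=\log\sum_le^{F_l}$ is $(7b+2)$-regular. To see this, write $\langle\cdot\rangle$ for the average over $l$ with weights $e^{F_l-F}$, and put $\delta_l:=F_l'-F'$. Then
\[
F'=\langle F_l'\rangle,\qquad F''=\langle F_l''\rangle+\langle\delta_l^2\rangle,\qquad
F'''=\langle F_l'''\rangle+3\langle F_l''\delta_l\rangle+\langle\delta_l^3\rangle .
\]
Take $R:=\langle R_l\rangle$, where $R_l$ is the function associated with $F_l$ and the entry $(i,j)$. The weights do not depend on $(i,j)$, so $\sum_{ij}R_{ij}\le2\theta^2$ still holds. We have $|\delta_l|\le2\kappa$, $(F')^2+\langle\delta_l^2\rangle\le R$, and $R'=\langle R_l'\rangle+\langle R_l\delta_l\rangle$. Hence $|F''|\le(b+1)R$, $|F'''|\le(7b+2)\kappa R$, and $|R'|\le(b+2)\kappa R$, as required.

Applying this twice shows that
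\[
F:=-\log\sum_p\exp\Big(-\log\sum_qe^{\varsigma F_{pq}}\Big)
\]
is $212$-regular. The function $F/\theta$ is $1$-Lipschitz in the Frobenius norm, and by~\eqref{Eq:Smooth},
\begin{equation}\label{Eq:Soft}
|F/\theta-V|\le2\eps\sqrt D+\theta^{-1}\log N .
\end{equation}

\subsection{Interpolation}

We compare exponential moments, which yields the tail bound directly. Put $\tau:=2\eps\sqrt D$, $\gamma:=\tau/\theta=2\eps^3\le1$, and $\Phi:=e^{-\gamma F}$. Let $W_{ij}:=\Phi R_{ij}$. By~\eqref{Eq:Regular},
\begin{equation}\label{Eq:W}
|\Phi'''|\le C\gamma\kappa W_{ij},\qquad|W_{ij}'|\le CW_{ij},\qquad\sum_{ij}W_{ij}\le2\theta^2\Phi .
\end{equation}
By the second inequality, changing the entry $X_{ij}$ by $x$ changes $W_{ij}$ by a factor between $e^{-C|x|}$ and $e^{C|x|}$.

Let $X(t):=\sqrt t\,A+\sqrt{1-t}\,G$, with $G$ independent of $A$. Since $\Phi$ and its first three derivatives grow at most exponentially, $\E\Phi(X(t))$ is continuous on $[0,1]$, and for $0<t<1$,
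\[
\frac d{dt}\E\Phi(X(t))=\frac12\sum_{ij}\E\big[U_{ij}\,\partial_{ij}\Phi(X(t))\big],\qquad
U_{ij}:=\frac{A_{ij}}{\sqrt t}-\frac{G_{ij}}{\sqrt{1-t}} .
\]
Fix $(i,j)$. Write $x:=X_{ij}(t)$, and let $X^0$ be $X(t)$ with this entry set to zero. Taylor's formula and~\eqref{Eq:W} give
\[
\big|\Phi'(X(t))-\Phi'(X^0)-x\Phi''(X^0)\big|\le C\gamma\kappa\,x^2e^{C|x|}\,W_{ij}(X^0).
\]
The pair $(x,U_{ij})$ is independent of $X^0$, and $\E U_{ij}=\E[xU_{ij}]=0$. So only the remainder contributes to the expectation. The sub-Gaussian assumption gives
\[
\E\big[|U_{ij}|x^2e^{C|x|}\big]\le C\pi(t),\qquad\pi(t):=t^{-1/2}+(1-t)^{-1/2}.
\]
By independence, Jensen's inequality, and $\E|x|\le1$,
\[
\E W_{ij}(X(t))\ge\E e^{-C|x|}\;\E W_{ij}(X^0)\ge e^{-C}\,\E W_{ij}(X^0).
\]
Summing over $(i,j)$ and using the last inequality in~\eqref{Eq:W}, we obtain
\[
\Big|\frac d{dt}\E\Phi(X(t))\Big|\le C\gamma\kappa\theta^2\,\pi(t)\,\E\Phi(X(t)).
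\]
Now $\int_0^1\pi=4$ and $\gamma\kappa\theta^2=\tau\eps\sqrt D$. Integrating the logarithmic derivative, and then using Gaussian concentration for $F/\theta$, gives
\[
\E e^{-\tau F(A)/\theta}\le e^{C\tau\eps\sqrt D}\,\E e^{-\tau F(G)/\theta}
\le\exp\Big(C\tau\eps\sqrt D-\frac\tau\theta\E F(G)+\frac{\tau^2}2\Big).
\]
By Markov's inequality, $F(A)/\theta\ge\E F(G)/\theta-C\eps\sqrt D-\tau$, except with probability $e^{-\tau^2/2}=e^{-2\eps^2D}$. Applying~\eqref{Eq:Soft} to both sides proves the lemma.\hfill\qed

\section{Proof of Lemma~\ref{Lem:Crude}}\label{App:Crude}

By H\"older's inequality, $\E|Y_j|\ge(\E Y_j^4)^{-1/2}\ge2c_0$ for a constant $c_0>0$. Let $\widetilde Y_j$ be the conditional expectation of $Y_j$ given the indicator of $\{Y_j>0\}$. It is centered, and $|\widetilde Y_j|\ge\frac12\E|Y_j|\ge c_0$. By Jensen's inequality, $\E H_T(Y)\ge\E H_T(\widetilde Y)$.

Outside $(-c_0,c_0)$, a convex function $\phi$ on $\R$ lies above the line through the points of its graph at $\pm c_0$. Hence $\E\phi(\widetilde Y_j)\ge\frac12[\phi(c_0)+\phi(-c_0)]$. Applying this one coordinate at a time gives $\E H_T(\widetilde Y)\ge c_0\E H_T(U)$, where $U$ is a vector of independent random signs.

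The vector $g$ has the same law as $(|g_j|U_j)_j$. By contraction, $\omega\le\E\|g\|_\infty\,\E H_T(U)\le\sqrt{2L}\,\E H_T(U)$. Altogether, $\E H_T(Y)\ge c_0\omega/\sqrt{2L}$.

The function $H_T$ is convex and $1$-Lipschitz. Since $\omega\ge CL$, Proposition~\ref{Prop:Convex} shows that the median of $H_T(Y)$ is at least $c_0\omega/(2\sqrt L)$. The tail bound in that proposition then gives the lemma, with $c_2=c_0/4$.\hfill\qed

\end{document}
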